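\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}[1]{x^{(#1)}}

\title{Physarum Dynamics Without Subdeterminants:\\ Polynomial Bounds for Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Physarum dynamics is a system of differential equations, inspired by a slime mold, that solves linear programs with positive costs. The known bounds for its discretization grow polynomially with the largest subdeterminant $D$ of the constraint matrix, and hence exponentially with the input size.

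We show that a small random perturbation removes the dependence on the matrix altogether. For every matrix, the unmodified Euler scheme with an inverse polynomial step size follows the trajectory from a randomly perturbed starting point. This has two consequences. First, the dynamics has polynomial smoothed complexity, in a model in which only the bounds and the costs are perturbed. Second, if it is restarted with one edge length doubled at a time, it solves every linear program exactly in an expected number of steps that is polynomial in the input size.

The perturbation is needed. Without it, a fixed step size must decrease polynomially in $D$, and the trajectory from the all-ones vector can oscillate exponentially often in constant time.
\end{abstract}

\tableofcontents

\section{Introduction}

We study whether the Physarum dynamics is an efficient method for general linear programs. Section~\ref{sec:model} describes the model and what is known about it, and Section~\ref{sec:results} states our results. The main theorem is proved in Section~\ref{sec:main}, its two consequences in Sections~\ref{sec:smoothed} and~\ref{sec:general}, and the lower bounds in Section~\ref{sec:lower}.

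\subsection{The Model and Earlier Work}\label{sec:model}

The slime mold \emph{Physarum polycephalum} finds shortest paths in mazes~\cite{NYT00}. Tero, Kobayashi and Nakagaki~\cite{TKN07} explained this by a resistor network whose edges grow with the current they carry. Ito et al.~\cite{IJNT11} introduced a directed variant, and Johannson and Zou~\cite{JZ12} applied it to \emph{positive linear programs}
\begin{equation}\label{LP}
\min\{c\tp x : Ax=b,\ x\ge 0\},\qquad c>0 .
\end{equation}
Throughout, $A\in\R^{n\times m}$ has rank $n\ge1$ and columns $a_1,\dots,a_m$, and $\opt$ is the optimal value. We think of column $e$ as an edge with length $c_e$, capacity $x_e$ and \emph{mass} $c_ex_e$. For $x>0$, let $q$ be the solution of $Aq=b$ that minimizes the energy $\sum_e (c_e/x_e)q_e^2$. The continuous dynamics and its discretization with step size $h\in(0,1)$ are
\begin{align}
\dot x(t)&=q(t)-x(t),\label{cont}\\
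\x{k+1}&=(1-h)\x{k}+hq^{(k)} .\label{disc}
\end{align}
Both preserve the equation $Ax=b$. Since $q$ may have negative entries, a step of~\eqref{disc} can leave the positive orthant, and then the method breaks down.

The continuous dynamics is well understood. Straszak and Vishnoi~\cite{SV16a} proved that it converges to an optimum and that, from a feasible start, it traces the solutions of an entropy-regularized program. Bonifaci~\cite{Bon20} bounded the time to reach a $(1+\eps)$-approximation by $1/\eps$ times logarithmic factors. The bounds for~\eqref{disc} are much weaker. For an integral matrix $A$, let $D$ be the largest absolute value of a subdeterminant.

\begin{theorem}[{\cite[Theorem 1.3]{SV16a}}]
Let $A,b,c$ be integral, and let $\x0$ be feasible with $1/M\le\x0_e\le M$ for all $e$ and $c\tp\x0\le M\cdot\opt$. With $h=\eps/(6\|c\|_1^2D^2)$, the dynamics~\eqref{disc} reaches cost at most $(1+\eps)\opt$ in $O(\ln M/(\eps h)^2)$ steps.
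\end{theorem}

Becker, Bonifaci, Karrenbauer, Kolev and Mehlhorn~\cite{BBKKM19} made the step size independent of $\eps$ and the number of steps logarithmic in $1/\eps$, and they admitted more starting points. Their bounds are polynomial in a scale-invariant version of $D$ and in $\opt/\Phi$, where $\Phi$ is the least amount by which a non-optimal vertex exceeds $\opt$. They also showed that a linear dependence on $\opt/\Phi$ is unavoidable. Lee and Vempala~\cite[Section 5.3]{LV17} analyzed a higher-order integrator, again with a polynomial dependence on $D$.

For network matrices $D=1$, and good bounds are known~\cite{BBDKM13,SV16b}. For general matrices $D$ is exponentially large, and this is the typical case, as a matrix of random signs shows. Matrix-independent bounds are known for other reweighting rules that solve $\ell_1$-minimization~\cite{EV19,Bon21}. Those rules keep the capacities positive by design, and their analyses do not apply to~\eqref{disc}.

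\subsection{Our Results}\label{sec:results}

Let $\varphi\ge1$. We call a random vector $z\in\R^m$ \emph{$(N,\varphi)$-spread} if its coordinates are independent, each has a density bounded by $\varphi$, and $z_e$ takes values in an interval $[1,M_e]$, where $\sum_eM_e\le N$. We associate step $k$ of~\eqref{disc} with the time $t_k:=-k\ln(1-h)$. The bounds in our main theorem do not involve $A$.

\begin{theorem}\label{thm:main}
Let $A$ be any real matrix of full row rank and let $c>0$. Let $\x0$ be a random point whose mass vector $(c_e\x0_e)_e$ is $(N,\varphi)$-spread, let $b=A\x0$, and let $x(t)$ solve~\eqref{cont} with $x(0)=\x0$. For $T\ge1$ and $\rho\in(0,1)$, put
\[
K:=8\varphi mN^2T^2/\rho .
\]
With probability at least $1-\rho$, the following holds for all $h\le 1/(20K^2)$ and all $k\ge1$ with $t_k\le T$.
\begin{enumerate}[(i)]
\item The iterate $\x k$ is positive and feasible.
\item The piecewise linear curve $\tilde x$ with $\tilde x(t_j)=\x j$ satisfies $x(t)/3\le\tilde x(t)\le3x(t)$ on $[0,t_k]$.
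\item $c\tp\x k\le\opt+N(1+\ln N)/t_k$.
\end{enumerate}
\end{theorem}

The theorem applies to a given program with right-hand side $\bar b$ and a feasible point $\bar x>0$ as follows. The dynamics commutes with a common scaling of $x$ and $b$, so we may assume $\min_ec_e\bar x_e=1$. Choose $\sigma\in(0,1]$, draw each $\xi_e$ uniformly from $[0,\sigma\bar x_e]$, and start at $\bar x+\xi$. Then $\varphi=1/\sigma$ and $N=2c\tp\bar x$. In the variables $x-\xi$, the new program has the original equations and the original starting point. Only its lower bounds have moved, from $0$ to $-\xi$. Moreover, $(\x k-\xi+\sigma\bar x)/(1+\sigma)$ is feasible for the original program.

If the costs are perturbed as well, then $\Phi$ disappears from the bounds too. The dynamics thus has polynomial smoothed complexity~\cite{ST04}, in the high-probability sense of~\cite{BD02,BV06}. The matrix is not perturbed.

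\begin{theorem}\label{thm:smoothed}
Let $A$ be any real matrix of full row rank. Let the $2m$ numbers $\x0_e$ and $c_e$ be independent, with values in $[1,M]$ and densities bounded by $\varphi\ge1$, and let $b=A\x0$. There is a $P=\poly(m,M,\varphi,1/\rho)$, independent of $A$, such that the following holds with probability at least $1-\rho$. The program~\eqref{LP} has a unique optimum $x^*$. For every $h\le1/P$, all iterates of~\eqref{disc} are positive, and for every $\eps\in(0,1)$,
\[
\|\x k-x^*\|_1\le\eps\qquad\text{whenever}\qquad k\ge (P/h)\,(1+\ln(1/\eps)).
\]
\end{theorem}

For worst-case instances, the algorithm can supply the randomness itself. A single run then gives a fully polynomial approximation scheme for every positive linear program, with a small violation of the sign constraints (Corollary~\ref{cor:single}). The $\opt/\Phi$ lower bound of~\cite{BBKKM19} shows that a single run on the given instance cannot reach exponentially small error in polynomially many steps. We therefore restart the dynamics, and between two runs we double the length of the edge that has shrunk the most. This reduces the dependence on $D$ from polynomial to logarithmic.

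\begin{theorem}\label{thm:poly}
Let $A\in\Z^{n\times m}$ have full row rank, and let $D$ be a given upper bound on its subdeterminants. The restarted dynamics of Section~\ref{sec:restart} finds an $f>0$ with $Af=0$, or correctly reports that none exists. Its step size depends only on $m$, and its expected number of steps is $O(m^{11}\log^4(2m)\log(2mD))$. Consequently, every rational linear program, with costs of arbitrary sign, can be solved exactly with an expected number of steps of~\eqref{disc} that is polynomial in its encoding length.
\end{theorem}

Parts (i) and (ii) of Theorem~\ref{thm:main} both fail for deterministic starting points, even if all masses are of the same order.

\begin{theorem}\label{thm:lower}
Let $c=\one$ and $b=A\x0$.
\begin{enumerate}[(i)]
\item For every $h\in(0,1/2]$, there are $A\in\Z^{2\times4}$ with $D=O(h^{-2}\ln(1/h))$ and $\x0\in[1,60]^4$ such that~\eqref{disc} leaves the open positive orthant within $O(h^{-1}\ln(1/h))$ steps.
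\item For every $d\ge3$, there is an integral matrix $A$ with $d+1$ rows, $O(d^2)$ columns and entries of size $O(d)$ such that the following holds for $\x0=\one$. Every piecewise linear curve $\tilde x$ with $x(t)/1000\le\tilde x(t)\le1000\,x(t)$ on $[0,3]$ has at least $2^{d-3}$ pieces.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Problem}&\textbf{Number of steps}&\textbf{Guarantee}\\ \hline\hline
\cite{SV16a}&positive LP&$\poly(D,\|c\|_1,1/\eps)$&cost $\le(1+\eps)\opt$\\ \hline
\cite{BBKKM19}&positive LP&$\poly(D,\|b\|_1,\|c\|_1,1/\Phi)\ln(1/\eps)$&distance $\le\eps$\\ \hline\hline
Theorem~\ref{thm:smoothed}&smoothed positive LP&$\poly(m,M,\varphi,1/\rho)\ln(1/\eps)$&distance $\le\eps$\\ \hline
Corollary~\ref{cor:single}&positive LP&$\poly(m,1/\eps)$&$\eps$-optimal, $\eps$-feasible\\ \hline
Theorem~\ref{thm:poly}&any LP, with restarts&$\poly(\text{encoding length})$&exact\\ \hline
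\end{tabular}
\caption{Bounds for the discrete directed dynamics~\eqref{disc}. The first two rows omit further logarithmic factors.}\label{tab}
\end{table}

Table~\ref{tab} compares the upper bounds. The overall picture resembles that of the simplex method, which has an exponential worst case~\cite{KM72}, polynomial smoothed complexity~\cite{ST04}, and a randomized polynomial variant with restarts~\cite{KS06}. As in earlier work, we count steps in exact arithmetic. Our polynomials have large degree and do not compete with interior point methods. We note that replacing the lengths by updated dual slacks after \emph{every} step turns~\eqref{disc} into one of those methods, primal-dual affine scaling, which is polynomial from a well-centered primal-dual pair~\cite{MAR90}. In our results the lengths stay fixed during a run, as the model prescribes.

\paragraph{Proof Techniques:}
The step size is limited by the largest potential drop per unit length. Earlier analyses bound this drop over the whole feasible region, and that is where $D$ enters. We bound it only along the trajectory, through the effective resistances of the edges.

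The key observation concerns a fixed time $t$. If an edge has become thin, its effective resistance is at most twice the derivative of its log-capacity with respect to its own initial capacity. The log-capacity has polynomial range, so the expected resistance is polynomial. A differential inequality extends this from each fixed time to all times at once. Finally, Euler errors enter the iterates as a perturbation of the weights in an entropy minimization problem. They therefore add up, instead of being amplified exponentially as in a Gr\"onwall estimate.

We use several known ideas. The entropic description of the trajectory is from~\cite{SV16a}, and weighted sums of log-capacities appear as potential functions in~\cite{BBDKM13,SV16a,BBKKM19}. Random shifts of the bounds were used for the simplex method in~\cite{KS06,BBHK25}. Lemma~\ref{lem:stable} is an estimate in the style of generalized self-concordance~\cite{Bac10}. The threshold argument in Lemma~\ref{lem:sharp} is that of the isolation lemma~\cite{MVV87,BV06}. The doubling of lengths follows Chubanov's rescaling scheme~\cite{Chu15,DVZ20}.

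\section{A Step Size That Does Not Depend on the Matrix}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{Preliminaries}

Replacing $x_e$ by $c_ex_e$ and $a_e$ by $a_e/c_e$ maps~\eqref{LP}, \eqref{cont} and~\eqref{disc} to the same objects for the cost vector $\one$. We therefore assume $c=\one$, and we write $z=\x0$. Products, quotients, exponentials and logarithms of vectors are taken coordinatewise. For $x>0$, let
\[
L=A\,\diag(x)A\tp,\qquad p=L^{-1}b,\qquad g=A\tp p .
\]
The optimality conditions for the energy give $q=xg$. The \emph{effective resistance} of $e$ is
\begin{equation}\label{eq:R}
R_e(x):=a_e\tp L^{-1}a_e=\min\Big\{\sum_if_i^2/x_i : Af=a_e\Big\},
\end{equation}
where the second expression follows from the same optimality conditions. We define the \emph{stiffness} of $x$ as
\[
\kappa(x):=\Big(N\sum_eR_e(x)\Big)^{1/2}.
\]

\begin{lemma}\label{lem:basic}
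Let $x>0$ be feasible.
\begin{enumerate}[(a)]
\item $\one\tp q=\sum_ex_eg_e^2$ and $\one\tp x-\one\tp q=\sum_ex_e(1-g_e)^2\ge0$.
\item $R_e(x)\le1/x_e$, and $x'\ge x/2$ implies $\kappa(x')^2\le2\kappa(x)^2$.
\item Every $u$ in the image of $A\tp$ satisfies $N\|u\|_\infty^2\le\kappa(x)^2\sum_ex_eu_e^2$.
\item If $\one\tp x\le N$, then $\|g\|_\infty\le\kappa(x)$ and $\kappa(x)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\one\tp q=x\tp A\tp p=b\tp p=p\tp Lp=\sum_ex_eg_e^2$. Expanding the square gives the rest of (a). Part (b) follows from the minimum in~\eqref{eq:R}. For $u=A\tp w$, Cauchy--Schwarz gives $u_e^2\le(a_e\tp L^{-1}a_e)(w\tp Lw)$, which is (c). The bound on $g$ follows from (a) and (c). Finally, $\kappa^2\ge\sum_ex_eR_e=\mathrm{tr}(L^{-1}L)=n$.
\end{proof}

By (a), the cost does not increase along~\eqref{cont}, nor along~\eqref{disc} while the iterates are positive. All points considered in this section thus have cost at most $N$. We next recall the description of the trajectory from~\cite{SV16a}, with a proof because we need smooth dependence on $z$.

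\begin{lemma}\label{lem:traj}
For $t\ge0$ and $z>0$, the function
\[
\Psi(y)=\sum_ez_e\big(\exp(a_e\tp y-t)-a_e\tp y\big)
\]
has a unique minimizer $y=y(t,z)$, which is smooth in $(t,z)$. The solution of~\eqref{cont} with $x(0)=z$ and $b=Az$ is $x(t)=z\exp(A\tp y-t\one)$. Moreover, $b\tp y\ge0$.
\end{lemma}
\begin{proof}
Each summand is a strictly convex function of $a_e\tp y$ that tends to infinity in both directions, and $A\tp$ is injective. So the minimizer exists and is unique. With $x=z\exp(A\tp y-t\one)$, the gradient of $\Psi$ is $Ax-b$ and its Hessian is $L$. Smoothness follows from the implicit function theorem. At $t=0$, the minimizer is $y=0$. Differentiating $Ax=b$ in $t$ gives $L\dot y=b$. Hence $\dot y=p$ and $\dot x=x(g-\one)=q-x$. Also, $b\tp\dot y=b\tp L^{-1}b\ge0$.
\end{proof}

\subsection{Effective Resistances Are Small Along the Trajectory}

The following lemma is the only place in this section where the distribution of $z$ is used.

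\begin{lemma}\label{lem:key}
If $z$ is $(N,\varphi)$-spread, then $\Ex\,R_e(x(t))\le4\varphi N(t+1)$ for all $e$ and all $t\ge0$.
\end{lemma}
\begin{proof}
Fix $t$ and all coordinates of $z$ except $z_e$, and let $z_e$ range over $[1,M_e]$. Put $v=\ln(x(t)/z)=A\tp y-t\one$.

We first bound $v_e$ from below. By Lemma~\ref{lem:traj}, $z\tp v=b\tp y-t\one\tp z\ge-tN$. For every $i$, we have $z_iv_i\le z_i\exp(v_i)=x_i(t)$, and the $x_i(t)$ sum to at most $N$. Hence $z_ev_e\ge-(t+1)N$. Since $z_e\ge1$,
\begin{equation}\label{eq:range}
v_e\ge-(t+1)N .
\end{equation}

Next, we differentiate the identity $\sum_ia_iz_i\exp(v_i)=\sum_ia_iz_i$ with respect to $z_e$. This gives $a_e\exp(v_e)+L\,\partial y/\partial z_e=a_e$, and therefore
\begin{equation}\label{eq:deriv}
\frac{\partial v_e}{\partial z_e}=a_e\tp\frac{\partial y}{\partial z_e}=\big(1-\exp(v_e)\big)R_e .
\end{equation}
Consider $w:=\min\{v_e,-\ln2\}$, a Lipschitz function of $z_e$. Where $v_e<-\ln2$, equation~\eqref{eq:deriv} gives $w'\ge R_e/2$. Where $v_e\ge-\ln2$, we have $w'=0$ almost everywhere, and $R_e\le1/x_e\le2$. Thus $w'\ge0$ and $R_e\le2+2w'$ almost everywhere. By~\eqref{eq:range}, the conditional expectation of $R_e$ is at most
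\[
2+2\varphi\int_1^{M_e}w'\,dz_e\le2+2\varphi(t+1)N\le4\varphi N(t+1).\qedhere
\]
\end{proof}

A bound at each fixed time does not by itself exclude short, high peaks. We show that the stiffness cannot rise fast enough to produce them. Write $\kappa(t)=\kappa(x(t))$ and
\[
S:=\kappa(0)+\int_0^T\kappa(t)^2\,dt .
\]

\begin{lemma}\label{lem:sup}
We have $\dot\kappa\le\kappa^2$, and hence $\kappa(t)\le S$ on $[0,T]$. Moreover, $\Pr[S\le K]\ge1-\rho$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(d), $|\dot x_e|=x_e|g_e-1|\le2\kappa x_e$. So $\dot L\succeq-2\kappa L$ and
\[
\dot R_e=-a_e\tp L^{-1}\dot LL^{-1}a_e\le2\kappa R_e .
\]
Summing over $e$ gives $\frac{d}{dt}\kappa^2\le2\kappa^3$, which is the first claim. Further, $\kappa(0)\le\sqrt{mN}$ by Lemma~\ref{lem:basic}(b), and $\Ex\,\kappa(t)^2\le4\varphi mN^2(t+1)$ by Lemma~\ref{lem:key}. Thus
\[
\Ex\,S\le\sqrt{mN}+2\varphi mN^2\big((T+1)^2-1\big)\le8\varphi mN^2T^2=\rho K,
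\]
and Markov's inequality applies.
\end{proof}

\subsection{$\x k$ is Close to the Trajectory}

Let $\tau=-\ln(1-h)$ and $\lambda=h/(1-h)$, so that $h\le\tau\le\lambda$ and $t_k=k\tau$. A step of~\eqref{disc} can be written as
\[
\x{k+1}=(1-h)\,\x k\,(\one+\lambda g^{(k)}).
\]
We call the first $k$ steps \emph{accurate} if $\x0,\dots,\x{k-1}$ are positive and
\[
\eta_k:=\lambda^2\sum_{j<k}\|g^{(j)}\|_\infty^2\le1/5 .
\]
This condition can be checked while the dynamics runs.

\begin{lemma}\label{lem:accurate}
Suppose the first $k\ge1$ steps are accurate. Then $\x k>0$, and there are vectors $y^{(k)}$ and $\zeta$ with
\begin{equation}\label{eq:rep}
\ln(\x k/z)+t_k\one+\zeta=A\tp y^{(k)},\qquad0\le\zeta\le\eta_k\one .
\end{equation}
Moreover, $\one\tp\x k\le\opt+N(1+\ln N)/t_k$.
\end{lemma}
\begin{proof}
Each number $u=\lambda g^{(j)}_e$ with $j<k$ has $|u|\le1/2$. Hence $1+u>0$ and $u-u^2\le\ln(1+u)\le u$. Summing over $j$ gives~\eqref{eq:rep} with $y^{(k)}=\lambda\sum_{j<k}p^{(j)}$.

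Let $x=\x k$ and $v=\ln(x/z)$, and let $x^*$ be optimal. Since $x^*-x\in\ker A$, equation~\eqref{eq:rep} yields
\[
t_k(\one\tp x-\opt)=(x^*-x)\tp(v+\zeta).
\]
We have $v_e\le\ln N$ and $\opt\le N$, so $(x^*)\tp(v+\zeta)\le N(\ln N+1/5)$. Also, $-x_ev_e=x_e\ln(z_e/x_e)\le z_e/2$ and $x\tp\zeta\ge0$. Adding these bounds proves the claim.
\end{proof}

By~\eqref{eq:rep}, the iterate has the same form as $x(t_k)$, except for the error $\zeta$. We now show that the effect of this error depends only on the stiffness at the current time.

\begin{lemma}\label{lem:stable}
Let $x>0$ and $x'=x\exp(u-\zeta)$ be feasible, where $\one\tp x\le N$, the vector $u$ lies in the image of $A\tp$, and $0\le\zeta\le\eta\one$. If $\eta\,\kappa(x)\le1/5$, then $x/2\le x'\le2x$.
\end{lemma}
\begin{proof}
Let $U=\|u\|_\infty$ and $Q^2=\sum_ex_eu_e^2$. Since $x'-x\in\ker A$, we have $u\tp(x'-x)=0$, that is,
\[
\sum_ex_e\exp(-\zeta_e)\,u_e\big(\exp(u_e)-1\big)=\sum_ex_eu_e\big(1-\exp(-\zeta_e)\big).
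\]
For real $s$, we have $s(\exp(s)-1)\ge s^2/(1+|s|)$. So the left side is at least $\exp(-\eta)Q^2/(1+U)$. By Cauchy--Schwarz, the right side is at most $\eta\sqrt NQ$. Lemma~\ref{lem:basic} gives $U\le\kappa(x)Q/\sqrt N$ and $\eta\le1/5$. Therefore
\[
\frac U{1+U}\le\exp(\eta)\,\eta\,\kappa(x)\le\frac{\exp(1/5)}5<\frac14 .
\]
Hence $U<1/3$ and $\|u-\zeta\|_\infty<1/3+1/5<\ln2$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Suppose $S\le K$ and $h\le1/(20K^2)$. For every $k$ with $t_k\le T$, the first $k$ steps are accurate and $x(t_k)/2\le\x k\le2x(t_k)$.
\end{lemma}
\begin{proof}
Note that $K\ge1$, $\tau\le\lambda\le1/(19K^2)$ and $\lambda/\tau\le20/19$. We use induction on $k$, the case $k=0$ being trivial. For $j<k$, the induction hypothesis and Lemma~\ref{lem:basic} give
\[
\|g^{(j)}\|_\infty^2\le\kappa(\x j)^2\le2\kappa(t_j)^2 .
\]
By Lemma~\ref{lem:sup}, $\dot\kappa\le K\kappa$ on $[0,T]$. Thus $\kappa(t_j)^2\le\exp(2K\tau)\kappa(t)^2$ for $j\ge1$ and $t\in[t_{j-1},t_j]$. Also $\tau\kappa(0)^2\le\kappa(0)$. It follows that $\tau\sum_{j<k}\kappa(t_j)^2\le\exp(2K\tau)S$, and hence
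\[
\eta_k\le2\lambda\cdot\frac\lambda\tau\cdot\exp(2K\tau)\,K\le\frac2{19K}\cdot\frac{20}{19}\cdot\exp(2/19)<\frac1{5K}.
\]
So the first $k$ steps are accurate. By Lemma~\ref{lem:traj} and~\eqref{eq:rep}, $\x k=x(t_k)\exp(u-\zeta)$ with $u=A\tp(y^{(k)}-y(t_k,z))$. Since $\eta_k\kappa(t_k)\le1/5$, Lemma~\ref{lem:stable} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:sup}, the event $S\le K$ has probability at least $1-\rho$, and it does not depend on $h$. On this event, Lemmas~\ref{lem:shadow} and~\ref{lem:accurate} give (i) and (iii). For $t\in[t_{j-1},t_j]$, the bound $|\dot x_e|\le2Kx_e$ shows that $x(t)$ is within a factor $\exp(2K\tau)<3/2$ of both $x(t_{j-1})$ and $x(t_j)$. Hence $\x{j-1}$, $\x j$ and their convex combinations are within a factor $3$ of $x(t)$. This is (ii).\qed

\section{Smoothed Complexity}\label{sec:smoothed}

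In this section, we prove Theorem~\ref{thm:smoothed}. Theorem~\ref{thm:main} brings the iterates near the optimum, and a local argument takes over from there. We set
\[
N=mM^2,\qquad\gamma=\frac\rho{8m^2\varphi},\qquad\mu=\frac{\gamma^2}{4N^2},\qquad T=\frac{4N^2}{\gamma\mu},\qquad K=\frac{16\varphi mN^2T^2}\rho .
\]

\subsection{The Optimum is Well Separated}

A \emph{basis} is a set $B$ of $n$ indices for which $A_B$ is invertible. Its reduced costs are $s=c-A\tp(A_B\tp)^{-1}c_B$. It is \emph{optimal} if $A_B^{-1}b\ge0$ and $s\ge0$. In that case, $c\tp x-\opt=s\tp x$ for all feasible $x$.

\begin{lemma}\label{lem:sharp}
With probability at least $1-\rho/2$, there is an optimal basis $B$ whose basic solution $x^*$ satisfies $x_e^*\ge\gamma$ for all $e\in B$ and
\[
c\tp x-\opt\ge\mu\sum_ec_e|x_e-x^*_e|\qquad\text{for all feasible }x .
\]
\end{lemma}
\begin{proof}
Let $\Delta=\gamma^2/(4N)$, and let $\chi_i$ be the $i$-th unit vector. We consider the $2m+1$ cost vectors $c$ and $c\pm\Delta\chi_i$. They are all positive. Almost surely, for each of them and for each basis, all basic variables and all non-basic reduced costs are non-zero. Each of these programs then has a unique optimal solution, and its support is the unique optimal basis. We discard the remaining null set.

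Fix one of the cost vectors, an index $e$, and all random variables except $\x0_e$. If a basis contains $e$, then increasing $\x0_e$ increases its basic variable $e$ by the same amount and changes nothing else. So an optimal basis that contains $e$ stays optimal. By uniqueness, the optimal basis is the same for all values of $\x0_e$ at which it contains $e$. On these values, the optimal $x_e$ equals $\x0_e$ minus a constant. It therefore lies in $(0,\gamma)$ with probability at most $\varphi\gamma$.

Similarly, an optimal basis that does not contain $e$ stays optimal when $c_e$ increases, and $s_e$ increases by the same amount. So, for the cost vector $c$, we have $s_e\in(0,\gamma)$ with probability at most $\varphi\gamma$.

We have listed $(2m+2)m\le4m^2$ events. With probability at least $1-\rho/2$, none of them occurs. Assume this, and let $B$, $x^*$ and $s$ belong to $c$.

We claim that $x^*$ is also optimal for each $c'=c\pm\Delta\chi_i$. Otherwise, the optimum $x'$ for $c'$ has a basic index $j\notin B$, and hence
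\[
c\tp(x'-x^*)=s\tp x'\ge s_jx'_j\ge\gamma^2 .
\]
On the other hand, $0\le x_i^*\le N$ and $0\le x_i'\le2(c')\tp\x0\le3N$. The optimality of $x'$ then gives
\[
c\tp(x'-x^*)\le(c-c')\tp(x'-x^*)\le3N\Delta<\gamma^2,
\]
a contradiction.

By the claim, $c\tp(x-x^*)\ge\Delta|x_i-x_i^*|$ for all feasible $x$ and all $i$. The lemma follows, since $\sum_ic_i\le N$ and $\mu=\Delta/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smoothed}}

Conditioned on $c$, the mass vector $z$ is $(N,\varphi)$-spread. We apply Theorem~\ref{thm:main} with failure probability $\rho/2$. With probability at least $1-\rho$, its conclusions and those of Lemma~\ref{lem:sharp} hold together. We rescale to $c=\one$ as before, and let $s$ be the reduced costs of $B$ in the rescaled program. Then $x_e^*\ge\gamma$ on $B$, and every feasible $x$ satisfies
\begin{equation}\label{eq:sharp}
\gap(x):=\one\tp x-\opt=s\tp x\ge\mu\|x-x^*\|_1 .
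\end{equation}
Let $h\le1/(20K^2)$ and $k_0=\lfloor T/\tau\rfloor$. Call $x$ \emph{close} if it is positive and feasible, $\one\tp x\le N$, and $\gap(x)\le\gamma\mu/2$. Since $t_{k_0}\ge T/2$ and $1+\ln N\le N$, Theorem~\ref{thm:main} shows that $\x{k_0}$ is close.

We show that the successor $x^+$ of a close point $x$ is close, and that $\gap(x^+)\le(1-h\mu)\gap(x)$. By~\eqref{eq:sharp}, $\|x-x^*\|_1\le\gamma/2$. Hence $x_e\ge\gamma/2$ on $B$, and $|x_e-x_e^*|\le x_e$ for all $e$.

\emph{Positivity.} For $j\notin B$, let $f\in\ker A$ have $f_j=1$, $f_B=-A_B^{-1}a_j$ and zeros elsewhere. A short step from $x^*$ in direction $f$ is feasible. So~\eqref{eq:sharp} gives $\mu\|f\|_1\le s_j\le s\tp z\le N$. Thus $\|A_B^{-1}a_j\|_1\le N/\mu$, and this holds trivially for $j\in B$. By~\eqref{eq:R},
\[
R_j(x)\le\frac2\gamma\Big(\frac N\mu\Big)^2\quad\text{for all }j,\qquad\text{and so}\qquad\kappa(x)^2\le\frac{2mN^3}{\gamma\mu^2}\le T^2\le K^2 .
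\]
Therefore $h(1+\|g\|_\infty)<1$, and $x^+>0$.

\emph{Progress.} Since $g$ is orthogonal to $x-x^*$, Cauchy--Schwarz and~\eqref{eq:sharp} give
\[
\gap(x)^2=\big((x-x^*)\tp(\one-g)\big)^2\le\sum_e\frac{(x_e-x^*_e)^2}{x_e}\sum_ex_e(1-g_e)^2\le\frac{\gap(x)}\mu\sum_ex_e(1-g_e)^2 .
\]
By Lemma~\ref{lem:basic}(a), $\gap(x^+)=\gap(x)-h\sum_ex_e(1-g_e)^2\le(1-h\mu)\gap(x)$.

Consequently, all iterates are positive, and $\|\x k-x^*\|_1\le\exp(-h\mu(k-k_0))$ for $k\ge k_0$. Undoing the rescaling does not increase distances, because $c\ge\one$. Since $k_0\le T/h$ and $1/\mu\le T\le K$, the theorem holds with $P=20K^2$.\qed

\section{General Linear Programs}\label{sec:general}

We now turn to worst-case instances, for which no feasible point is known. As in~\cite{BBKKM19}, we add one expensive column. For a matrix $G$ and a number $W\ge1$, let
\[
G_W:=[\,G\mid-G\one/W\,],
\]
and give all $m+1$ columns unit cost. Up to rescaling, the new column is $-G\one$ with length $W$. The vector $(\one,W)$ lies in the kernel of $G_W$.

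\subsection{Preconditioning}

We write $f^+$ and $f^-$ for the positive and negative parts of a vector $f$.

\begin{corollary}\label{cor:single}
Let~\eqref{LP} be feasible, with arbitrary real data and $b\ne0$, and let $\eps\in(0,1)$. One run of~\eqref{disc} with $\poly(m,1/\eps)$ steps yields, with probability at least $1/2$, a vector $f$ with
\[
Af=b,\qquad c\tp f^+\le(1+\eps)\opt,\qquad c\tp f^-\le\eps\cdot\opt .
\]
\end{corollary}
\begin{proof}
Rescale to $c=\one$. Let $f^0$ be the solution of $Af=b$ of least Euclidean norm, and scale $b$ so that $\|f^0\|_\infty=1$. Then $\opt\ge\|f^0\|_2\ge1$.

Let $\delta=\eps/4$ and $W=m/\delta$. The point $\bar x=(f^0+2\cdot\one,\,2W)$ satisfies $A_W\bar x=b$ and $\bar x\ge\one$. Draw $\xi$ uniformly from $[0,\delta/(m+1)]^{m+1}$. Then $z=\bar x+\xi$ is $(N,\varphi)$-spread with $N=3m+2W+1$ and $\varphi=(m+1)/\delta$. If $x^*$ is optimal for~\eqref{LP}, then $(x^*,0)+\xi$ is feasible for the program with matrix $A_W$ and right-hand side $A_Wz$. That program thus has optimum at most $\opt+\delta$.

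Apply Theorem~\ref{thm:main} to it with $\rho=1/2$ and $T=2N^2/\delta$. With probability at least $1/2$, the last iterate $x$ is positive and has cost at most $\opt+2\delta\le2\,\opt$. Put
\[
f_e=x_e-\xi_e-(x_{m+1}-\xi_{m+1})/W\qquad(e\le m).
\]
Then $Af=A_W(x-\xi)=b$. Moreover, $\one\tp f^+\le\opt+3\delta$ and $\one\tp f^-\le\delta+\delta x_{m+1}\le3\delta\cdot\opt$.
\end{proof}

\subsection{The Restarted Dynamics}\label{sec:restart}

We are given $A\in\Z^{n\times m}$ and look for an $f>0$ with $Af=0$. Let
\[
\ell=\lceil\log_2(2m)\rceil,\qquad W=40m^2\ell,\qquad N=4W,\qquad K=144(m+1)N^2,\qquad h=1/(20K^2).
\]
The algorithm keeps a length vector $c$, initially $\one$, and repeats the following phase.
\begin{enumerate}
\item Let $G=A\,\diag(c)^{-1}$. Draw $z_1,\dots,z_m$ uniformly from $[1,2]$ and $z_{m+1}$ uniformly from $[3W,3W+1]$, all independently.
\item Run $k=\lfloor3/\tau\rfloor$ steps of~\eqref{disc} from $z$, with matrix $G_W$, unit costs and right-hand side $G_Wz$. If the steps cease to be accurate, abandon the phase. Otherwise, let $x=\x k$.
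\item If $x_{m+1}\le z_{m+1}/3$, return the vector with entries $f_e=\big(x_e-z_e+(z_{m+1}-x_{m+1})/W\big)/c_e$ for $e\le m$.
\item Otherwise, choose $j\le m$ that minimizes $x_j/z_j$, and double $c_j$. If now $c_j>mD$, report that there is no solution.
\end{enumerate}

The next lemma shows that an edge is lengthened only if every normalized solution is small on it. Let $F=\{f: Af=0,\ 0\le f\le\one\}$.

\begin{lemma}\label{lem:invariant}
At all times, $c_ef_e\le1$ for all $f\in F$ and all $e$.
\end{lemma}
\begin{proof}
This holds initially. Consider a phase that reaches Step 4, and let $v=\ln(x/z)$. By~\eqref{eq:rep}, the vector $v+t_k\one+\zeta$ is orthogonal to $\ker G_W$. Here $2\le t_k\le3$ and $0\le\zeta\le\one/5$.

We first use the kernel vector $(\one,W)$. It gives $\sum_{e\le m}v_e+Wv_{m+1}\le-2W$. Since the test in Step 3 failed, $v_{m+1}>-\ln3$. Hence $\sum_{e\le m}v_e\le-0.9W$, and
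\[
-v_j\ge0.9W/m=36m\ell .
\]
Now let $f\in F$ and $u=cf$. By induction, $0\le u\le\one$. We use the kernel vector $(u,0)$ and the bound $v_e\le\ln N$ to obtain
\[
-u_jv_j=\sum_{e\le m,\ e\ne j}u_ev_e+\sum_{e\le m}u_e(t_k+\zeta_e)\le m(\ln N+4).
\]
Since $N=40(2m)^2\ell$, we have $\ln N+4\le\ln40+3\ell+4\le11\ell$. Thus $c_jf_j\le11/36<1/2$, and doubling $c_j$ preserves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

Suppose that Step 3 returns $f$. Then $Af=G_W(x-z)=0$. Also, $(z_{m+1}-x_{m+1})/W\ge2\ge z_e$, and so $c_ef_e\ge x_e>0$.

Suppose next that a positive solution exists. Then each $e$ lies in the support of an extreme ray of the cone $\{f\ge0:Af=0\}$. By Cramer's rule, the ratio of two non-zero entries of such a ray is a ratio of subdeterminants of $A$, and hence at most $D$. Choose one ray for each $e$, scale its largest entry to $1$, and take the average of these $m$ vectors. The result is an $f\in F$ with all entries at least $1/(mD)$. By Lemma~\ref{lem:invariant}, no length ever exceeds $mD$. So a report in Step 4 is correct.

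Every phase that is not abandoned ends the algorithm or doubles a length. There are thus at most $m\log_2(mD)+1$ such phases. The vector $z$ is $(N,1)$-spread, and $K$ is the constant of Theorem~\ref{thm:main} for $m+1$ columns, $T=3$ and $\rho=1/2$. By Lemmas~\ref{lem:sup} and~\ref{lem:shadow}, a phase is abandoned with probability at most $1/2$, whatever the current lengths are. It has at most $3/h=O(m^{10}\ell^4)$ steps. This proves the bound on the expected number of steps.

Finally, rational linear programming reduces in polynomial time to deciding integral systems of strict inequalities $Hu<r$; see~\cite[Section 8.7]{PS82}. Such a system is solvable if and only if the matrix $[\,H\mid-H\mid I\mid-r\,]$ has a positive kernel vector. This matrix has full row rank, and Hadamard's inequality provides a bound $D$ whose logarithm is polynomial in the encoding length.\qed

\section{Lower Bounds}\label{sec:lower}

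In this section, $c=\one$. We first observe that the step size in Theorem~\ref{thm:main} has to decrease polynomially in $N$. Let $A=(1,\,-H)$ with $H\ge1$, and let $z_1\in[4H^2,8H^2]$ and $z_2\in[1,2]$. Then $b\ge2H^2$ and $L\le10H^2$, so $g_2\le-H/5$. The first step stays positive only if $h<5/H$, while $N=8H^2+2$. We now prove the two parts of Theorem~\ref{thm:lower}.

\subsection{A Fixed Step Size Must Depend on the Matrix}

Let $k=\lceil Ch^{-1}\ln(1/h)\rceil$, where $C$ is a large absolute constant. Put $\theta=(1-h)^k$, $r=(1-h/2)\theta$ and $H=\lceil20(k+1)/h\rceil$. We use
\[
A=\begin{pmatrix}1&-1&-1&0\\0&H&-H&-1\end{pmatrix},\qquad\x0=\big(60,\ 1+(1-r)/H,\ 1,\ 1\big).
\]
Then $D=2H$, and the constraints read
\[
x_1-x_2-x_3=b_1\ge57,\qquad H(x_2-x_3)=x_4-r .
\]
When $x_4$ passes the value $r$, the variable $x_3$ has to take over from $x_2$. We show that by then it is too small to do so in one step.

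Assume that $\x0,\dots,\x{k+1}$ are positive. The cost equals $b_1+2(x_2+x_3)+x_4$ and does not increase, so $2(x_2+x_3)+x_4\le7$. Since $Lp=Ax$, the vector $p$ minimizes $\sum_ex_e(1-a_e\tp p)^2$. Comparing it with $(1,0)$ gives
\[
57(1-p_1)^2\le4(x_2+x_3)+x_4\le14,
\]
and hence $p_1\ge1/2$.

A step multiplies $x_2$ and $x_3$ by $a+hHp_2$ and $a-hHp_2$, respectively, where $a=1-h-hp_1\le1-3h/2$. Both factors are positive, so $hH|p_2|<a<1$. In particular, $x_3$ at most doubles in one step. The product $x_2x_3$ is multiplied by at most $a^2\le(1-h)^2\exp(-h)$, and therefore
\begin{equation}\label{eq:product}
\x k_2\x k_3\le2\theta^2\exp(-hk).
\end{equation}

The variable $x_4$ is multiplied by $1-h-hp_2$, which lies between $(1-h)(1-2/H)$ and $(1-h)(1+2/H)$. By the choice of $H$, the ratio $\x j_4/(1-h)^j$ lies in $[1-h/4,1+h/4]$ for all $j\le k+1$. Hence $\x k_4-r\ge\theta h/4$ and $r-\x{k+1}_4\ge\theta h/4$. The second constraint now gives
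\[
\x k_2\ge\frac{\theta h}{4H},\qquad\x k_3\ge\frac{\x{k+1}_3}2\ge\frac{\theta h}{8H}.
\]
Together with~\eqref{eq:product}, this yields $h^{-C}\le\exp(hk)\le64H^2/h^2=O(C^2h^{-8})$. Since $h\le1/2$, this is false for large $C$. Theorem~\ref{thm:lower}(i) follows.\qed

\subsection{A Trajectory With Exponentially Many Oscillations}

We build a chain of $d$ levels, each much lighter than the previous one. The coordinates of the vector $y$ from Lemma~\ref{lem:traj} will approximately iterate a tent map. The doubling of oscillations from one level to the next is the mechanism of the Klee--Minty cube~\cite{KM72}.

Let $\Lambda\ge36$ be a large absolute integer constant. Put $\sigma_1=35$, and $\sigma_j=3$ for $j\ge2$. The rows of $A$ are numbered $0,\dots,d$. We specify each column $a$ by the linear form $a\tp y$. There are $J=6\Lambda d(d+1)$ columns with the form $y_0$. For $j=1,\dots,d$, \emph{level} $j$ consists of three columns with the forms
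\[
-\Lambda jy_0+y_j+36y_{j-1},\qquad-\Lambda jy_0+y_j-36y_{j-1},\qquad-\Lambda jy_0+\sigma_jy_0-2y_j .
\]
The matrix has full row rank, and $b=A\one$ has $b_j=0$ for all $j\ge1$. Let $u_j=\exp(-t-\Lambda jy_0)$. By Lemma~\ref{lem:traj}, the capacities on level $j$ at time $t$ are
\[
\alpha_j=u_j\exp(y_j+36y_{j-1}),\qquad\beta_j=u_j\exp(y_j-36y_{j-1}),\qquad\omega_j=u_j\exp(\sigma_jy_0-2y_j).
\]
For $j\ge1$, row $j$ reads
\begin{equation}\label{eq:row}
\alpha_j+\beta_j-2\omega_j+36(\alpha_{j+1}-\beta_{j+1})=0,
\end{equation}
where $\alpha_{d+1}=\beta_{d+1}=0$.

In row $0$, the entries of the $3d$ level columns lie in $[-\Lambda(d+1),0]$. Hence $J\exp(y_0-t)\ge b_0\ge J/2$, so that $y_0\ge t-\ln2$. Since $y_0=0$ at time $0$, there is an interval $I\subseteq[0,3]$ on which $y_0$ goes from $1/2$ to $2$ without leaving $[1/2,2]$.

\begin{lemma}\label{lem:tent}
If $\Lambda$ is large enough, then for all $j\ge1$ and all times in $I$ at which $|y_{j-1}|\le2$,
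\[
\big|3y_j-\sigma_jy_0+\ln\cosh(36y_{j-1})\big|\le0.03 .
\]
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $\Lambda$, $d$ or $j$. Let $V_j$ be the total capacity of levels $j,\dots,d$. The terms of $\Psi$ that involve $y_j,\dots,y_d$ add up to $V_j$, because $b_j=\dots=b_d=0$. Since $y$ minimizes $\Psi$, the value $V_j$ is at most the value obtained by setting these coordinates to zero. On $I$ we have $u_{i+1}\le\exp(-\Lambda/2)u_i$ and $y_0\le2$. Therefore
\begin{equation}\label{eq:V}
V_j=O\big(u_j\exp(36|y_{j-1}|)\big).
\end{equation}
If $|y_{j-1}|\le2$, then $V_j=O(u_j)$. From $\alpha_j\beta_j=u_j^2\exp(2y_j)$ and $\omega_j\ge u_j\exp(-2y_j)$, we get $|y_j|=O(1)$. Hence $\omega_j=\Omega(u_j)$. Applying~\eqref{eq:V} to level $j+1$, if it exists, gives $V_{j+1}=O(\exp(-\Lambda/2)u_j)$. By~\eqref{eq:row},
\[
\exp(3y_j-\sigma_jy_0)\cosh(36y_{j-1})=\frac{\alpha_j+\beta_j}{2\omega_j}=1+O(\exp(-\Lambda/2)).\qedhere
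\]
\end{proof}

Call a subinterval of $I$ a \emph{$j$-sweep} if $y_j=0$ at one endpoint and $|y_j|=1/4$ at the other. For $j=1$, Lemma~\ref{lem:tent} gives $|3y_1-(\ln2-y_0)|\le0.04$ on $I$. So $y_1>0$ at the beginning of $I$ and $y_1<-1/4$ at its end. Thus $I$ contains a $1$-sweep.

Let $j\ge2$. If $y_{j-1}=0$, then the lemma gives $y_j\ge y_0-0.01>1/4$. If $|y_{j-1}|=1/4$, then it gives $y_j\le2.01-(\ln\cosh9)/3<-1/4$. By continuity, every $(j-1)$-sweep contains two $j$-sweeps with disjoint interiors.

It follows that there are $2^{d-3}$ intervals with disjoint interiors that are $(d-2)$-sweeps. In each of them, the ratio $\alpha_d/\beta_d=\exp(72y_{d-1})$ is above $\exp(18)$ at one endpoint and below $\exp(-18)$ at the other. Since $\exp(18)>1000^2$, the difference of the corresponding two coordinates of $\tilde x$ changes sign at least $2^{d-3}$ times. A continuous piecewise linear function has at most as many sign changes as pieces. This proves Theorem~\ref{thm:lower}(ii).\qed

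\section{Conclusions and Open Problems}

The subdeterminants in the known bounds for~\eqref{disc} reflect a real obstacle, but among starting points with balanced masses the obstacle is rare. After a random perturbation, one step size works for all matrices. Three questions remain.

1) We did not optimize the exponents. What is the largest step size for which Theorem~\ref{thm:main} holds?

2) Our runs start at feasible points, if necessary of an extended program. From an infeasible start, the vector $Ax(t)$ moves, and the bound $\|g\|_\infty\le\kappa$ used in Lemma~\ref{lem:sup} is no longer available. Is there a matrix-independent bound in this case, perhaps with adaptive step sizes?

3) Theorem~\ref{thm:lower}(ii) concerns methods that stay near the trajectory. Can a deterministic choice of variable step sizes, whose iterates may leave the trajectory, achieve the guarantee of Theorem~\ref{thm:main}(iii) in polynomially many steps?

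\end{document}
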